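\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{A Computer-Free Solution of Thomson's Problem for $5$ Electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, checkable by hand, that the triangular bi-pyramid
is the only minimizer of the Coulomb energy of $5$ points on the sphere.
The proof also covers the $1/r^2$ potential, and in fact every exponent in
$(-2,2]$. It uses an affine dependence among the points to reduce the
problem to two inequalities of Schur type for five real numbers.
\end{abstract}

\section{Introduction}

\subsection{Background}

A {\it configuration\/} is a list $P=(p_1,\dots,p_n)$ of distinct points on
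the unit sphere $S^2\subset\R^3$. Given an exponent $e$, its energy is
\begin{equation}
\En_e(P)=\sum_{i<j}E_e(\|p_i-p_j\|);\qquad
E_e(r)=\begin{cases} r^{-e}/e, & e\ne0,\\ -\log r, & e=0.\end{cases}
\end{equation}
Thomson's problem [{\bf Th}] asks for the minimizers when $e=1$, the case
of the Coulomb potential. For $n=4,6,12$, linear programming bounds show
that the answer is a regular polyhedron. See [{\bf Y}] and [{\bf CK}].

From now on $n=5$. The {\it triangular bi-pyramid\/} (TBP) consists of the
two poles together with an equilateral triangle inscribed in the equator.
The following work on this case is closest to ours.
\begin{itemize}
\item Dragnev, Legg and Townsend [{\bf DLT}] proved by hand that the TBP
is optimal for $e=0$. Dragnev and Musin [{\bf DM}] extended their result
to $d+2$ points on $S^{d-1}$.
\item Hou and Shao [{\bf HS}] settled $e=-1$ by computer.
\item Schwartz [{\bf S1}] settled $e=1$ and $e=2$. His proof searches the
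$7$-dimensional configuration space using interval arithmetic, and then
estimates the Hessian near the TBP.
\item Tumanov [{\bf Tu}] treated the potential $(4-r^2)^2$. He noted that
optimality for $(4-r^2)^3$ and $(4-r^2)^5$ would give a range of power
laws. Schwartz [{\bf S2}], [{\bf S3}] carried out and extended this plan,
again with a large computer search, and reached the phase transition at
$e\approx15.048$.
\item De Laat [{\bf L}] found a four-point semidefinite programming bound
that is numerically sharp for $e=1,\dots,7$.
\end{itemize}
We know of no earlier proof for $e=1$ or $e=2$ that avoids a computer.

\subsection{Results}

Uniqueness always means uniqueness up to relabeling and isometries of
$S^2$. We give a new proof of the main theorem of [{\bf S1}].

\begin{theorem}\label{main}
Among $5$-point configurations, the TBP and no other has the least
Coulomb energy.
\end{theorem}

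The argument proves the next result at the same time. The case $e=2$ is
the second theorem of [{\bf S1}].

\begin{theorem}\label{main2}
For every $e\in(-2,2]$, the TBP is the unique minimizer of $\En_e$ among
$5$-point configurations.
\end{theorem}

Both statements are known from the papers above, and our contribution is
the proof. It needs no subdivision of the configuration space, no local
analysis and no numerical approximation. It uses no result from those
papers.

\subsection{Outline of the Proof}

Each $E_e$ with $|e|<2$ is, up to additive constants, a positive mixture
of the potentials $1/(r^2+t)$, $t>0$. We bound these potentials from below
by tangent lines in the variable $r^2$, one line for each pair of points.
The slopes are built from an affine dependence $\lambda$ among the five
points. When the ten bounds are added, the positions of the points
contribute only a non-negative quadratic form. What remains depends on
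just $t$, $\sum\lambda_i^3$ and $\sum\lambda_i^4$. We control the two
power sums by putting the $\lambda_i$ in order, and then we integrate over
$t$.

In \S\ref{broad} we state three lemmas and deduce the theorems from them.
The lemmas are proved in \S\ref{momentproof}, \S\ref{energyproof} and
\S\ref{averageproof}.

\subsection{Sources of the Ideas}

Dragnev and Musin [{\bf DM}, \S3] showed that at a critical point of the
logarithmic energy which spans $\R^3$, the reciprocal squared distances
have the form $c-a_ia_j$ with $\sum a_i=0$. Our weights have this form when
$t=0$. We use such expressions as trial values for an arbitrary
configuration.

Discarding a positive semidefinite form is the basic step of the linear
programming method [{\bf Y}], [{\bf CK}]. Here the form depends on the
configuration. Reaching the $5$-point power laws through positive
combinations of auxiliary potentials is Tumanov's idea [{\bf Tu}], though
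his auxiliary potentials are polynomials. The mixture we use is the
classical Stieltjes representation of a power.

The inequality $U\ge0$ below is equivalent to the five-variable case of
Problem 1 of the 1971 International Mathematical Olympiad, which is studied
in [{\bf LL}]. We repeat its standard proof, and we get $V\ge 0$ by
inserting weights as in Schur's inequality.

\section{The Proof Modulo Three Lemmas}\label{broad}

\subsection{Affine Dependences}

Let $P$ be a configuration. A {\it dependence\/} for $P$ is a vector
$\lambda\in\R^5$ with
\begin{equation}\label{dep}
\sum\lambda_i=0;\qquad \sum\lambda_ip_i=0;\qquad \sum\lambda_i^2=30.
\end{equation}
One always exists, because the first two conditions are four homogeneous
linear equations in five unknowns. Let $T$ be the TBP, with the poles
listed first. It has the dependence
$$\lambda^*=(3,3,-2,-2,-2).$$

Given a dependence $\lambda$, define
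\begin{equation}\label{UV}
\gamma=\frac1{30}\sum\lambda_i^3;\quad\ m=\sum\lambda_i^4;\quad\
U=m-210;\quad\ V=U+15(\gamma^2-1).
\end{equation}
For $\lambda^*$ we have $\gamma=1$ and $U=V=0$.

\begin{lemma}[Moments]\label{moment}
Every dependence satisfies $U\ge0$ and $V\ge0$. If $U=V=0$, then $\lambda$
or $-\lambda$ is a permutation of $\lambda^*$.
\end{lemma}

\subsection{The Auxiliary Energies}

For $t\ge0$ let
\begin{equation}
F_t(P)=\sum_{i<j}\frac1{D_{ij}+t};\qquad D_{ij}=\|p_i-p_j\|^2.
\end{equation}
We will compare the terms of this sum with the {\it weights\/}
\begin{equation}\label{weights}
w_{ij}=A-B\lambda_i\lambda_j-C(\lambda_i+\lambda_j),\qquad 1\le i,j\le5,
\end{equation}
where, with $N=25(t+2)(t+3)(t+4)$,
\begin{equation}\label{ABC}
A=\frac{25t^2+158t+240}{N};\qquad B=\frac{3t+10}{N};\qquad
C=\frac{\gamma t}{N}.
\end{equation}
The weights do not change when $\lambda$ is replaced by $-\lambda$. The
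coefficients are chosen so that, when $\gamma=1$,
$$
A-9B-6C=\frac1{4+t};\quad\ A-4B+4C=\frac1{3+t};\quad\
A+6B-C=\frac1{2+t}.
$$
The squared distances $D^*_{ij}$ of $T$ are $4$ between the poles, $3$
within the triangle, and $2$ otherwise. Therefore
\begin{equation}\label{exact}
\lambda=\pm\lambda^*\quad\Longrightarrow\quad
w_{ij}=\frac1{D^*_{ij}+t}\quad\mbox{for all }i\ne j.
\end{equation}
Finally, let
\begin{equation}
g(t)=\frac{3t+10}{N^2}.
\end{equation}

\begin{lemma}[Energy Estimate]\label{energy}
For every configuration $P$, every dependence $\lambda$ for $P$, and every
$t\ge0$,
$$F_t(P)-F_t(T)\ \ge\ \frac{t\,g(t)}2\Big((10-t)U+4tV\Big).$$
Equality holds if and only if
\begin{equation}\label{equality}
w_{ij}=\frac1{D_{ij}+t}\quad\mbox{for all }i\ne j,\qquad\mbox{and}\qquad
\sum p_i=\sum\lambda_i^2p_i=0.
\end{equation}
\end{lemma}

The two lemmas show that $T$ minimizes $F_t$ for $0\le t\le10$. For larger
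$t$ the coefficient of $U$ is negative, but we only need it to be positive
on average.

\begin{lemma}[Averaging]\label{average}
For every $\sigma\in(-1,1)$,
$$\int_0^\infty t^{1-\sigma}g(t)\,(10-t)\,dt>0.$$
\end{lemma}

\subsection{Proof of the Theorems}

Suppose that $\En_e(P)\le\En_e(T)$. We will show that, after relabeling,
$D_{ij}=D^*_{ij}$ for all $i,j$. Then $P$ and $T$ have the same Gram
matrix, so they differ by an isometry of $S^2$. This proves both
minimality and uniqueness.

\medskip\noindent
{\bf Case 1: $|e|<2$.} This case contains Theorem \ref{main}. Put
$\sigma=e/2$. For $x>0$ the substitution $t=xu$ gives
$$
\int_0^\infty\frac{t^{-\sigma}\,dt}{(x+t)^2}=c\,x^{-\sigma-1};\qquad
c=\int_0^\infty\frac{u^{-\sigma}\,du}{(1+u)^2}\in(0,\infty).
$$
Integrating in $x$ from $D_{ij}$ to $D_{ij}^*$ and summing over $i<j$, we
get
\begin{equation}
2c\,\big(\En_e(P)-\En_e(T)\big)=
\int_0^\infty\big(F_t(P)-F_t(T)\big)\,t^{-\sigma}\,dt.
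\end{equation}
Fix a dependence $\lambda$ for $P$. Lemma \ref{energy} now gives
\begin{equation}\label{final}
2c\,\big(\En_e(P)-\En_e(T)\big)\ \ge\
\frac U2\int_0^\infty t^{1-\sigma}g(t)(10-t)\,dt
+2V\int_0^\infty t^{2-\sigma}g(t)\,dt.
\end{equation}
Both integrals converge, since $g(t)=O(t^{-5})$ at infinity. The first is
positive by Lemma \ref{average}, and the second is positive because $g>0$.

The left side of (\ref{final}) is at most $0$, while $U,V\ge0$ by Lemma
\ref{moment}. Hence $U=V=0$ and (\ref{final}) is an equality. The first
fact lets us relabel so that $\lambda=\pm\lambda^*$. The second forces
equality in Lemma \ref{energy} for almost every $t>0$. Comparing
(\ref{exact}) with (\ref{equality}) at one such $t$ gives
$D_{ij}=D_{ij}^*$.

\medskip\noindent
{\bf Case 2: $e=2$.} Here $2\En_2=F_0$. At $t=0$, Lemma \ref{energy} says
that $F_0(P)\ge F_0(T)$. So we have equality, and (\ref{equality}) holds at
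$t=0$ for {\it every\/} dependence for $P$.

Suppose that $P$ lies in a plane, and hence on a circle. Then
$p_1,\dots,p_4$ are affinely dependent, so we can take $\lambda_5=0$. Since
$C=0$, we get $D_{j5}=1/A$ for $j=1,2,3,4$. This is impossible, because at
most two points of the circle lie at a given distance from $p_5$.

Thus the $p_i$ span $\R^3$, and their linear relations form a
$2$-dimensional space. If $\lambda$ is a dependence, then by
(\ref{equality}) this space has the basis $(1,\dots,1)$, $\lambda$, and it
contains $(\lambda_1^2,\dots,\lambda_5^2)$. The $\lambda_i$ are therefore
roots of one monic quadratic, so they take exactly two values. The
indicator vector of either value is a combination of the two basis vectors,
so the corresponding points sum to $0$. In particular, neither value occurs
just once. The multiplicities are then $2$ and $3$, and (\ref{dep}) gives
$\lambda=\pm\lambda^*$ after relabeling. Again (\ref{exact}) and
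(\ref{equality}) give $D_{ij}=D^*_{ij}$.
\done

\section{Proof of Lemma \ref{moment}}\label{momentproof}

\subsection{Two Identities}

By Newton's identities,
$$
\phi(z):=\prod_{i=1}^5(z-\lambda_i)
=z^5-15z^3-10\gamma z^2+\frac{450-m}4\,z+\phi(0).
$$
Hence
\begin{align*}
\phi'(z)&=5z^4-45z^2-20\gamma z+(450-m)/4,\\
z^2\phi'(z)-5z\phi(z)&=30z^4+30\gamma z^3-(450-m)z^2-5\phi(0)z.
\end{align*}
Put $d_i=\phi'(\lambda_i)=\prod_{j\ne i}(\lambda_i-\lambda_j)$. Summing
each of the two formulas over the five roots gives
\begin{align}
\sum d_i&=5m-1350+\frac54(450-m)=\frac{15}4\,U,\label{idU}\\
\sum\lambda_i^2d_i&=30m+900\gamma^2-30(450-m)=60\,V.\label{idV}
\end{align}

\subsection{Ordering the Roots}

Relabel so that $\lambda_1\ge\dots\ge\lambda_5$. Then
\begin{equation}\label{order1}
d_1\ge|d_2|;\qquad d_3\ge0;\qquad d_5\ge|d_4|.
\end{equation}
The first inequality holds because $d_1$ and $|d_2|$ share the factor
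$\lambda_1-\lambda_2$, while
$\lambda_1-\lambda_j\ge\lambda_2-\lambda_j\ge0$ for $j\ge3$. The third is
symmetric to the first. The second holds because $d_3$ has two non-positive
and two non-negative factors. We also have
\begin{equation}\label{order2}
\lambda_1^2\ge\lambda_2^2;\qquad \lambda_5^2\ge\lambda_4^2.
\end{equation}
The first of these is clear if $\lambda_2\ge0$, and otherwise
$\lambda_1=|\lambda_2|+\dots+|\lambda_5|$. The second is symmetric to the
first.

Group the indices in (\ref{idU}) and (\ref{idV}) as $\{1,2\}$, $\{3\}$,
$\{4,5\}$. By (\ref{order1}) and (\ref{order2}), each group has a
non-negative sum. Hence $U\ge0$ and $V\ge0$.

If $U=V=0$, then $m=210$ and $\gamma=\pm1$. Changing the sign of $\lambda$
if necessary, we take $\gamma=1$. Then
\begin{align*}
\sum(\lambda_i-3)^2(\lambda_i+2)^2
&=\sum(\lambda_i^4-2\lambda_i^3-11\lambda_i^2+12\lambda_i+36)\\
&=210-60-330+0+180=0.
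\end{align*}
So each $\lambda_i$ is $3$ or $-2$. Their sum is $0$, so exactly two of
them equal $3$.
\done

\section{Proof of Lemma \ref{energy}}\label{energyproof}

\subsection{Sums of Weights}

Below, $\sum_{i,j}$ runs over all $25$ ordered pairs. Squaring
(\ref{weights}) gives
\begin{equation}\label{square}
w_{ij}^2=A^2+B^2\lambda_i^2\lambda_j^2+C^2(\lambda_i^2+\lambda_j^2)
+\lambda_iv_j+\lambda_jv_i,
\end{equation}
where $v_i=2BC\lambda_i^2+(C^2-AB)\lambda_i-2AC$. Multiply by
$p_i\cdot p_j$ and sum. The last two terms drop out because
$\sum\lambda_ip_i=0$. With $X=\sum p_i$ and $Y=\sum\lambda_i^2p_i$, we are
left with
\begin{equation}\label{Q}
Q:=\sum_{i,j}w_{ij}^2\;p_i\cdot p_j=A^2\|X\|^2+2C^2\,X\cdot Y+B^2\|Y\|^2.
\end{equation}
Since $|\gamma|\le\max|\lambda_i|\le\sqrt{30}$, we have
$N^2C^2\le30t^2<N^2AB$. Thus $C^2<AB$. It follows that $Q\ge0$, with
equality exactly when $X=Y=0$.

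We need three more sums. They follow from (\ref{weights}), from
(\ref{square}), and from $w_{ii}=A-B\lambda_i^2-2C\lambda_i$, because the
first four power sums of $\lambda$ are $0$, $30$, $30\gamma$, $m$.
\begin{align}
2\sum_{i<j}w_{ij}&=20A+30B,\label{s1}\\
\sum_{i,j}w_{ij}^2&=25A^2+900B^2+300C^2,\label{s2}\\
\sum_iw_{ii}^2&=5A^2-60AB+mB^2+120\gamma BC+120C^2.\label{s3}
\end{align}

\subsection{The Tangent Line Bound}

For $x>0$ and any real $w$ we have $1/x\ge2w-w^2x$, since the difference is
$(1-wx)^2/x$. Apply this with $x=D_{ij}+t=2+t-2p_i\cdot p_j$ and
$w=w_{ij}$. Summing over $i<j$, we get
\begin{equation}\label{LQ}
F_t(P)\ \ge\ 2\sum_{i<j}w_{ij}-\sum_{i<j}w_{ij}^2\,(2+t-2p_i\cdot p_j)
\ =\ L+Q\ \ge\ L,
\end{equation}
where
$$
L=2\sum_{i<j}w_{ij}-\Big(1+\frac t2\Big)\sum_{i,j}w_{ij}^2
+\frac t2\sum_iw_{ii}^2.
$$
Both inequalities in (\ref{LQ}) are equalities exactly when
(\ref{equality}) holds.

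It remains to compute $L$. Let $K_1,K_2$ stand for quantities that depend
only on $t$. The coefficients $A$ and $B$ are such quantities, so
(\ref{s1})--(\ref{s3}) give
$$
L=K_1+\frac t2\,mB^2+60t\gamma BC-30(3t+10)C^2.
$$
(Our choice of $C$ maximizes this expression.) By (\ref{ABC}),
$$
B^2=(3t+10)g(t);\qquad BC=\gamma t\,g(t);\qquad
(3t+10)C^2=\gamma^2t^2g(t).
$$
By (\ref{UV}), $m=U+210$ and $60\gamma^2=4(V-U)+60$. Therefore
\begin{align*}
L&=K_1+\frac{t\,g(t)}2\Big((3t+10)m+60t\gamma^2\Big)\\
&=K_2+\frac{t\,g(t)}2\Big((10-t)U+4tV\Big).
\end{align*}

To find $K_2$, take $P=T$ and $\lambda=\lambda^*$. The first condition in
(\ref{equality}) holds by (\ref{exact}). The second holds because the poles
sum to $0$ and so do the vertices of the triangle. Hence $F_t(T)=L$ in this
case. Since $U=V=0$ here, we conclude that $K_2=F_t(T)$. The lemma now
follows from (\ref{LQ}).
\done

\section{Proof of Lemma \ref{average}}\label{averageproof}

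Since $\frac1{t+2}+\frac1{t+4}>\frac2{t+3}$, we have
$$
\frac{g'(t)}{g(t)}=\frac1{t+10/3}-\frac2{t+2}-\frac2{t+3}-\frac2{t+4}
<-\frac5{t+3}.
$$
Let $H(t)=t^{2-\sigma}(t+3)g(t)$. For $t>0$,
\begin{align*}
H'(t)&<t^{1-\sigma}g(t)\Big((2-\sigma)(t+3)+t-5t\Big)\\
&=t^{1-\sigma}g(t)\Big(3(2-\sigma)-(2+\sigma)t\Big)\\
&<(2+\sigma)\,t^{1-\sigma}g(t)\,(10-t).
\end{align*}
The last step uses $3(2-\sigma)<9<10(2+\sigma)$. Now $H(0)=0$, and
$H(t)=O(t^{-2-\sigma})$ tends to $0$ at infinity. So $H'$ has integral $0$
over $(0,\infty)$, and the last line has positive integral.
\done

\section{References}

\begin{list}{}{\setlength{\leftmargin}{0pt}}

\item{} [{\bf CK}] H. Cohn and A. Kumar, {\it Universally optimal
distribution of points on spheres\/}, J. Amer. Math. Soc. {\bf 20} (2007)
99--148.

\item{} [{\bf DLT}] P. D. Dragnev, D. A. Legg and D. W. Townsend,
{\it Discrete logarithmic energy on the sphere\/}, Pacific J. Math.
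{\bf 207} (2002) 345--357.

\item{} [{\bf DM}] P. D. Dragnev and O. R. Musin, {\it Log-optimal
$(d+2)$-configurations in $d$-dimensions\/}, arXiv:1909.09909.

\item{} [{\bf HS}] X. Hou and J. Shao, {\it Spherical distribution of 5
points with maximal distance sum\/}, Discrete Comput. Geom. {\bf 46} (2011)
156--174.

\item{} [{\bf L}] D. de Laat, {\it Moment methods in energy minimization:
New bounds for Riesz minimal energy problems\/}, arXiv:1610.04905.

\item{} [{\bf LL}] A. Lax and P. D. Lax, {\it On sums of squares\/}, Linear
Algebra Appl. {\bf 20} (1978) 71--75.

\item{} [{\bf S1}] R. E. Schwartz, {\it The five-electron case of Thomson's
problem\/}, Exp. Math. {\bf 22} (2013) 157--186; arXiv:1001.3702.

\item{} [{\bf S2}] R. E. Schwartz, {\it The triangular bi-pyramid minimizes
a range of power law potentials\/}, arXiv:1512.04628.

\item{} [{\bf S3}] R. E. Schwartz, {\it Divide and conquer: A distributed
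approach to five point energy minimization\/}, arXiv:2301.05090.

\item{} [{\bf Th}] J. J. Thomson, {\it On the structure of the atom\/},
Philos. Mag. (6) {\bf 7} (1904) 237--265.

\item{} [{\bf Tu}] A. Tumanov, {\it Minimal biquadratic energy of 5
particles on 2-sphere\/}, arXiv:1208.5044.

\item{} [{\bf Y}] V. A. Yudin, {\it Minimum potential energy of a point
system of charges\/}, Discrete Math. Appl. {\bf 3} (1993) 75--81.

\end{list}

\end{document}
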